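\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amsfonts,amsmath}

\title{A stronger version of Petty's inequality\\ for the volume of the projection body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\theend}{\mbox{}\hfill Q.E.D.\\}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Petty's conjecture on the volume of the projection body was proved in 2026. We strengthen it: for $n\geq 3$, the normalized volume of the projection body is at least a fixed power of the minimal isoperimetric ratio. We find the best power near ellipsoids, and obtain stability estimates of optimal order in both the Banach-Mazur and the volume distance.
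\end{abstract}

Two inequalities for projection bodies carry the name of C.M. Petty \cite{Pet71}. The projection inequality bounds the volume of the polar projection body from above. It underlies the affine Sobolev inequality of G. Zhang \cite{Zha99} and the Orlicz theory of E. Lutwak, D. Yang, G. Zhang \cite{LYZ10}, and K.J. B\"or\"oczky \cite{Bor13} proved stability versions of it and of its Orlicz extension. The second inequality bounds the volume of the projection body itself from below. It implies the first, and it remained a conjecture from 1971 until 2026. This paper solves the stability problem for the second inequality.

We work in $\R^n$, $n\geq 3$, with origin $o$, Euclidean norm $\|\cdot\|$ and unit ball $B^n$ of volume $\kappa_n$. For a convex body $K$, we write $V(K)$, $S(K)$, $h_K$ and $S_K$ for its volume, surface area, support function and surface area measure. The projection body $\Pi K$ is given by
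$$
h_{\Pi K}(v)=\frac12\int_{S^{n-1}}|v\cdot u|\,dS_K(u),
$$
and $\Pi^*K$ is its polar. Setting $c_n=\kappa_{n-1}\kappa_n^{(2-n)/n}$, we compare the affine invariants
$$
\Pe(K)=\frac{V(\Pi K)^{\frac1n}}{c_nV(K)^{\frac{n-1}n}}
\mbox{ \ \ and \ \ }
\Su(K)=\min_{\Phi\in{\rm SL}(n)}\frac{S(\Phi K)}{n\kappa_n^{\frac1n}V(K)^{\frac{n-1}n}}.
$$
Both are $1$ for ellipsoids, and the isoperimetric inequality says that $\Su(K)>1$ for all other bodies. Petty's conjecture was proved by Chen, Feng, Li, Xi, Xu \cite{CFLXX} for $n=3$, and by OpenAI \cite{OAI} for $n\geq 4$.

\begin{theo}[Chen, Feng, Li, Xi, Xu; OpenAI]
\label{Petty}
Every convex body $K$ in $\R^n$, $n\geq 3$, satisfies $\Pe(K)\geq 1$, and equality characterizes ellipsoids.
\end{theo}

The Cauchy formula and the Urysohn inequality give $\Pe(K)\leq\Su(K)$. In the other direction, $\Pe(K)\geq\Su(K)/\sqrt e$ follows from K. Ball \cite{Bal91} and A. Giannopoulos, M. Papadimitrakis \cite{GiP99}, but this bound says nothing near ellipsoids. Our main result is a lower bound that loses no constant factor.

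\begin{theo}
\label{main}
For $n\geq 3$, there exists $\theta\in(0,1)$ depending only on $n$ such that every convex body $K$ in $\R^n$ satisfies
$$
\Su(K)^\theta\leq\Pe(K)\leq\Su(K).
$$
\end{theo}

Thus the deficit in Petty's inequality is, up to factors depending on $n$, the isoperimetric deficit of the best affine image. Nothing like this holds in the plane, where $\Pe(K)=1$ for every centrally symmetric $K$.

Let $\delta_{\rm BM}(K)$ be the least $\lambda\geq0$ such that some affine image of $K$ contains $B^n$ and lies in a ball of radius $e^\lambda$. John's theorem gives $\delta_{\rm BM}(K)\leq\ln n$. As this distance tends to zero, we can identify the best exponent.

\begin{theo}
\label{local}
If $n\geq 3$ and $K$ runs over the convex bodies in $\R^n$ other than ellipsoids, then
$$
\liminf_{\delta_{\rm BM}(K)\to 0}\;\frac{\ln\Pe(K)}{\ln\Su(K)}=1-\frac9{(n+1)^2}.
$$
\end{theo}

The closest earlier results are those of C. Saroglou, A. Zvavitch \cite{SaZ17} and M.N. Ivaki \cite{Iva18}. They proved that the ball minimizes $\Pe$ among bodies whose curvature function is close to a constant. Theorem~\ref{local} assumes neither smoothness nor symmetry, and applies for example to polytopes.

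Next we turn to the usual measures of stability. For a set $K$ of finite positive volume, let $\delta_{\rm vol}(K)$ be the infimum of $V(K\Delta E)/V(K)$ over the ellipsoids $E$ of volume $V(K)$. For $t>0$, put
$$
\omega(t)=t^{\frac{n+1}2}\mbox{ \ if $n\geq 4$,}\qquad
\omega(t)=\frac{t^2}{\ln(2+t^{-1})}\mbox{ \ if $n=3$,}
$$
and let $\omega(0)=0$.

\begin{coro}
\label{stab}
There exists $\gamma>0$ depending only on $n\geq3$ such that every convex body $K$ in $\R^n$ satisfies
$$
\Pe(K)\geq 1+\gamma\cdot\omega(\delta_{\rm BM}(K))
\mbox{ \ \ and \ \ }
\Pe(K)\geq 1+\gamma\cdot\delta_{\rm vol}(K)^2.
$$
Both error terms are of optimal order, including the logarithm if $n=3$.
\end{coro}

To our knowledge, no stability estimate for Theorem~\ref{Petty} valid for all convex bodies has appeared before. The Blaschke-Santal\'o inequality, applied to $\Pi K$, gives
$$
V(\Pi^*K)V(K)^{n-1}\leq(\kappa_n/\kappa_{n-1})^n\,\Pe(K)^{-n}.
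$$
So Corollary~\ref{stab} passes to the projection inequality, for which \cite{Bor13} has the error term $\delta_{\rm BM}(K)^{1680n}$. For the Blaschke-Santal\'o inequality itself, the error term $\delta_{\rm vol}(K)^2$ was obtained for symmetric bodies by K.J. B\"or\"oczky, K. Patsalos, C. Saroglou \cite{BPS}.

Convexity can be dropped from Theorem~\ref{main}. For a non-zero $f\in BV(\R^n)$, write $Df=\nu_f|Df|$, and define $\Pi f$ by $h_{\Pi f}(v)=\frac12\int|v\cdot\nu_f|\,d|Df|$. Let
$$
\Pe(f)=\frac{V(\Pi f)^{\frac1n}}{c_n\|f\|_{\frac n{n-1}}}
\mbox{ \ \ and \ \ }
\Su(f)=\min_{\Phi\in{\rm SL}(n)}\frac{|D(f\circ\Phi)|(\R^n)}{n\kappa_n^{\frac1n}\|f\|_{\frac n{n-1}}}.
$$
The following statement strengthens Zhang's affine Sobolev inequality.

\begin{coro}
\label{BV}
With the $\theta$ of Theorem~\ref{main}, we have $\Su(f)^\theta\leq\Pe(f)\leq\Su(f)$ for every non-zero $f\in BV(\R^n)$. If $M$ has finite perimeter and finite positive volume, then $\Pe({\bf 1}_M)\geq 1+\gamma\cdot\delta_{\rm vol}(M)^2$, where $\gamma>0$ depends only on $n$.
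\end{coro}

The proof of Theorem~\ref{local} starts from the expansion of the surface area due to B. Fuglede \cite{Fug89}. We divide the perturbation of the ball by its Sobolev norm and pass to a weak limit, as was done for the isoperimetric problem by M. Cicalese, G.P. Leonardi \cite{CiL12}. For smooth perturbations, the remaining computation with spherical harmonics is the one behind \cite{SaZ17,Iva18}. The difficulty is that $\Pi K$ depends non-linearly on the normals of $K$, and $V(\Pi K)$ depends non-linearly on the second derivatives of $h_{\Pi K}$. For general convex bodies, direct estimates leave errors as large as the deficit.

Two new statements remove these errors. In Section~\ref{seclin}, we show that $\Pi$ turns weak Sobolev convergence of radial functions into \emph{strong} Sobolev convergence of support functions. This is where $n\geq 3$ enters. In Section~\ref{secvol}, we show that strong convergence suffices for the second order expansion of the volume.

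Theorem~\ref{local} is independent of Theorem~\ref{Petty}. Theorem~\ref{main} and its corollaries use Theorem~\ref{Petty}, whose proofs are recent preprints, for the bodies far from ellipsoids. That step is a compactness argument, so we get no explicit $\theta$, and we do not know whether $\theta$ can be chosen independently of $n$.

\section{Convex bodies close to the ball}
\label{secfacts}

The standard facts below can be found in R. Schneider \cite{Sch14} and H. Groemer \cite{Gro96}. From now on, $\gamma,\gamma_1,\gamma_2,\ldots$ are positive constants depending only on $n$, and so are the constants implied in $O(\cdot)$ unless stated otherwise.

Let $\sigma$ be the rotation invariant probability measure on $S^{n-1}$. Integrals without a domain, and the norms $\|\cdot\|_p$, refer to $\sigma$. We write $\nabla$ for the spherical and $D$ for the Euclidean gradient, and $H$ for the Sobolev space on $S^{n-1}$ with norm $\|f\|_H^2=\|f\|_2^2+\|\nabla f\|_2^2$. If $f$ is positively $1$-homogeneous on $\R^n$, then $Df(u)=f(u)u+\nabla f(u)$ on $S^{n-1}$, and so $\|f\|_H=\|Df\|_2$.

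Let $K$ contain $o$ in its interior, and let $\varrho$ be its radial function. We have $V(K)=\kappa_n\int\varrho^n\,d\sigma$. The area formula says that
\begin{equation}
\label{area}
\int_{S^{n-1}}G\,dS_K=n\kappa_n\int G(A(\xi))\,d\sigma(\xi),
\qquad A(\xi)=\varrho^{n-1}\xi-\varrho^{n-2}\nabla\varrho,
\end{equation}
for continuous positively $1$-homogeneous $G$. Suppose that $d=\|\varrho-1\|_\infty\leq\frac12$. The normal $\nu=A/\|A\|$ at $\varrho(\xi)\xi$ satisfies $\xi\cdot\nu=h_K(\nu)/\varrho(\xi)\geq\frac{1-d}{1+d}$, which gives
\begin{equation}
\label{lip}
\|\nabla\varrho\|_\infty=O(\sqrt d).
\end{equation}

We call $K$ \emph{normalized} if $V(K)=\kappa_n$, its centroid is $o$, and $S(K)\leq S(\Phi K)$ for all $\Phi\in{\rm SL}(n)$. In this case $\Su(K)=S(K)/(n\kappa_n)$. By C.M. Petty \cite{Pet61}, every convex body has a normalized affine image, and the minimality of the surface area is equivalent to
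\begin{equation}
\label{isotropic}
\int_{S^{n-1}}\chi\,dS_K=0\mbox{ \ for all spherical harmonics $\chi$ of degree $2$.}
\end{equation}

We use two stability versions of the isoperimetric inequality. By B. Fuglede \cite{Fug89}, there exists $\varepsilon_0>0$ depending on $n$ such that a normalized $K$ satisfies
\begin{equation}
\label{Fuglede}
\omega(\|\varrho-1\|_\infty)\leq\gamma_1(\Su(K)-1)\mbox{ \ provided $\Su(K)<1+\varepsilon_0$.}
\end{equation}
The theorem of N. Fusco, F. Maggi, A. Pratelli \cite{FMP08}, applied to the affine images of a set $M$ of finite perimeter and finite positive volume, gives
\begin{equation}
\label{FMP}
\Su({\bf 1}_M)\geq1+\gamma_2\,\delta_{\rm vol}(M)^2.
\end{equation}
Moreover, the monotonicity of volume and surface area on convex bodies yields
\begin{equation}
\label{SBM}
\Su(K)\leq e^{(n-1)\delta_{\rm BM}(K)}.
\end{equation}

For $f\in H$, let $f^{(l)}$ be its component in the spherical harmonics of degree $l$. We have $\|\nabla f^{(l)}\|_2^2=l(l+n-2)\|f^{(l)}\|_2^2$, and we set
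\begin{equation}
\label{Qdef}
Q(f)=\frac{\|\nabla f\|_2^2-(n-1)\|f\|_2^2}2=\sum_{l\geq0}\frac{(l-1)(l+n-1)}2\,\|f^{(l)}\|_2^2.
\end{equation}
Let $b=\int|\xi_1|\,d\sigma(\xi)=2\kappa_{n-1}/(n\kappa_n)$. If $\chi$ is a spherical harmonic of degree $l$ and $p\neq o$, then the Funk-Hecke formula reads
\begin{equation}
\label{cosine}
\frac1b\int|v\cdot p|\,\chi(v)\,d\sigma(v)=\lambda_l\,\|p\|\,\chi(p/\|p\|).
\end{equation}
Here $\lambda_l=0$ for odd $l$, $\lambda_0=1$, and $\lambda_{l+2}=-\frac{l-1}{l+n+1}\,\lambda_l$. We define
$$
Tf=\sum_{l\geq0}\tau_lf^{(l)},\qquad\tau_l=-(l-1)(l+n-1)\lambda_l.
$$
Since $\tau_0=n-1$ and $\tau_{l+2}=-\frac{l+1}{l+n-1}\,\tau_l$, we have
\begin{equation}
\label{tau}
\tau_2=-1,\qquad\tau_4=\frac3{n+1},\qquad|\tau_l|\leq\frac3{n+1}\mbox{ \ for $l\geq3$.}
\end{equation}

\section{Linearizing the projection body}
\label{seclin}

The next lemma involves no convexity.

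\begin{lemma}
\label{compact}
Let $n\geq3$, and let $X_j:S^{n-1}\to\R^n$ be measurable with $\|X_j\|_\infty\to0$. Let $\varepsilon_j>0$ be such that $\|X_j\|_2/\varepsilon_j$ is bounded. If
$$
F_j(v)=\int\Big(|v\cdot(\xi+X_j(\xi))|-|v\cdot\xi|\Big)\,d\sigma(\xi),
$$
then the sequence $F_j/\varepsilon_j$ is relatively compact in $H$.
\end{lemma}
\proof We may assume that $\|X_j\|_\infty\leq\frac12$. We omit the index $j$, and write $A(\xi)=\xi+X(\xi)$. By Fubini's theorem, almost every $v$ satisfies $v\cdot A(\xi)\neq0$ for almost all $\xi$. For such $v$,
$$
DF(v)=\int\Big({\rm sgn}(v\cdot A(\xi))\,A(\xi)-{\rm sgn}(v\cdot\xi)\,\xi\Big)\,d\sigma(\xi).
$$
For $U\in{\rm SO}(n)$ and non-zero $p,q\in\R^n$, let
$$
k_U(p,q)=(p\cdot q)\int{\rm sgn}(Uv\cdot p)\,{\rm sgn}(v\cdot q)\,d\sigma(v)
=(p\cdot q)\Big(1-\frac2\pi\,\angle(p,Uq)\Big).
$$
It follows that
\begin{equation}
\label{correlation}
\int DF(Uv)\cdot DF(v)\,d\sigma(v)=\iint\Delta_U(\xi,\zeta)\,d\sigma(\xi)\,d\sigma(\zeta),
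\end{equation}
where
$$
\Delta_U(\xi,\zeta)=k_U(A(\xi),A(\zeta))-k_U(A(\xi),\zeta)-k_U(\xi,A(\zeta))+k_U(\xi,\zeta).
$$
Setting $r_U(\xi,\zeta)=\sin\angle(\xi,U\zeta)$, we claim that
\begin{equation}
\label{kernel}
|\Delta_U(\xi,\zeta)|\leq\gamma_3\,\frac{\|X(\xi)\|\,\|X(\zeta)\|}{r_U(\xi,\zeta)}.
\end{equation}

To see this, consider $p\in[\xi,A(\xi)]$ and $q\in[\zeta,A(\zeta)]$. Their norms lie in $[\frac12,\frac32]$. In this range, $k_U$ is Lipschitz in each variable. If $\alpha=\angle(p,Uq)$, then the first derivatives of $\cos\alpha$ are $O(\sin\alpha)$ and its second derivatives are $O(1)$. Therefore the second derivatives of $\alpha$, and hence those of $k_U$, are $O(1/\sin\alpha)$.

Let $m=\max\{\|X(\xi)\|,\|X(\zeta)\|\}$. The angles $\angle(p,\xi)$ and $\angle(q,\zeta)$ are at most $2m$, so $\sin\alpha\geq r_U-4m$. If $r_U\geq8m$, then (\ref{kernel}) follows by integrating the mixed second derivative of $k_U$ over the product of the two segments. If $r_U<8m$, then the Lipschitz property gives
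$$
|\Delta_U|=O\big(\min\{\|X(\xi)\|,\|X(\zeta)\|\}\big)=O\big(\|X(\xi)\|\,\|X(\zeta)\|/m\big),
$$
which again yields (\ref{kernel}).

As $n\geq3$, the integral of $1/r_U$ over $\{r_U\leq\eta\}$ with respect to either variable is $O(\eta^{n-2})$. Using $2st\leq s^2+t^2$ in (\ref{kernel}), we deduce
\begin{equation}
\label{near}
\iint_{\{r_U\leq\eta\}}|\Delta_U|\,d\sigma\,d\sigma\leq\gamma_4\,\eta^{n-2}\|X\|_2^2\mbox{ \ for $\eta\in(0,1]$.}
\end{equation}
Taking $U=I$ and $\eta=1$ shows that $DF_j/\varepsilon_j$ is bounded in $L^2$.

Now fix $\eta\in(0,\frac12)$. Let $j$ be so large that $\|X\|_\infty\leq\eta/16$, and let $U$ move every unit vector by an angle at most $\eta/4$. By (\ref{correlation}),
$$
\|DF\circ U-DF\|_2^2=2\iint(\Delta_I-\Delta_U)\,d\sigma\,d\sigma.
$$
Where $r_I\leq\eta$, we have $r_U\leq2\eta$, so (\ref{near}) applies to both terms. Where $r_I>\eta$, all $p,q$ as above satisfy $\sin\angle(p,q)\geq\frac34\eta$ and $\sin\angle(p,Uq)\geq\frac12\eta$. The function $k_U(p,q)$ is smooth in $(U,p,q)$ on a neighbourhood of this compact range. Thus there
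$$
|\Delta_I-\Delta_U|\leq C_\eta\,\|U-I\|\,\|X(\xi)\|\,\|X(\zeta)\|,
$$
where $C_\eta$ depends on $n$ and $\eta$. Altogether,
$$
\|DF_j\circ U-DF_j\|_2^2\leq\big(\gamma_5\,\eta^{n-2}+2C_\eta\|U-I\|\big)\,\|X_j\|_2^2.
$$

For each $\eta$, only finitely many $j$ were excluded, and rotations act continuously on $L^2$. Hence $\|DF_j\circ U-DF_j\|_2/\varepsilon_j$ tends to zero uniformly in $j$ as $U\to I$. By the Kolmogorov-Riesz criterion, $DF_j/\varepsilon_j$ is relatively compact in $L^2$. Since $F_j$ is $1$-homogeneous, this is the assertion.
\theend

\begin{prop}
\label{linear}
Let $K_j\neq B^n$ be convex bodies tending to $B^n$, with radial functions $1+\varphi_j$, and let $\varepsilon_j=\|\varphi_j\|_H$. If $\varphi_j/\varepsilon_j$ tends weakly to $\psi$ in $H$, then
$$
w_j=\frac1{\varepsilon_j}\left(\frac{h_{\Pi K_j}}{\kappa_{n-1}}-1\right)
$$
tends to $T\psi$ in the norm of $H$.
\end{prop}
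\proof By (\ref{lip}), both $\varphi_j$ and $\nabla\varphi_j$ tend to zero uniformly, so $\varepsilon_j\to0$. Let $X_j(\xi)=A(\xi)-\xi$, where $A$ is associated with $K_j$ by (\ref{area}). Then
$$
X_j=(n-1)\varphi_j\,\xi-\nabla\varphi_j+O(\varphi_j^2+\|\nabla\varphi_j\|^2).
$$
In particular, $\|X_j\|_\infty\to0$ and $\|X_j\|_2=O(\varepsilon_j)$. According to (\ref{area}), we have $w_j=F_j/(b\varepsilon_j)$ in the notation of Lemma~\ref{compact}. So $w_j$ is relatively compact in $H$, and it remains to identify its limit points.

Let $\chi$ be a spherical harmonic of degree $l$, and let $G(p)$ be the right hand side of (\ref{cosine}). The function $G$ is smooth away from $o$, and $DG(\xi)=\lambda_l(\chi(\xi)\xi+\nabla\chi(\xi))$ on $S^{n-1}$. With implied constants depending also on $\chi$, Taylor's formula gives
\begin{align*}
\varepsilon_j\int w_j\chi\,d\sigma&=\int\big(G(\xi+X_j)-G(\xi)\big)\,d\sigma\\
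&=\lambda_l\int\big((n-1)\varphi_j\chi-\nabla\varphi_j\cdot\nabla\chi\big)\,d\sigma+O(\varepsilon_j^2)\\
&=\tau_l\int\varphi_j\chi\,d\sigma+O(\varepsilon_j^2).
\end{align*}
Therefore $T\psi$ is the only limit point.
\theend

\section{Expanding the volume}
\label{secvol}

The following expansion is classical for $C^2$-small perturbations of the support function. We need it without any assumption on second derivatives.

\begin{prop}
\label{volume}
Let $Z_j$ be convex bodies tending to $B^n$ whose support functions on $S^{n-1}$ are $h_j=1+\varepsilon_ja_j$, where $0<\varepsilon_j\to0$ and $\int a_j\,d\sigma=0$. If $a_j$ tends to $a$ in the norm of $H$, then
$$
V(Z_j)/\kappa_n=1-n\,\varepsilon_j^2\,Q(a)+o(\varepsilon_j^2).
$$
\end{prop}
\proof Let $\varrho_j$ be the radial function of $Z_j$, and let $m_j=h_j-\varrho_j\geq0$. Since $h_j$ and $\varrho_j$ tend to $1$ uniformly, we have
$$
\frac{V(Z_j)}{\kappa_n}=\int h_j^n\,d\sigma-(n+o(1))\int m_j\,d\sigma
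$$
and
$$
\int h_j^n\,d\sigma=1+\frac{n(n-1)}2\,\varepsilon_j^2\|a\|_2^2+o(\varepsilon_j^2).
$$
Thus it suffices to prove that
\begin{equation}
\label{gap}
\varepsilon_j^{-2}\int m_j\,d\sigma\to\frac12\,\|\nabla a\|_2^2,
\end{equation}
and for this we are free to pass to subsequences.

For $\xi\in S^{n-1}$, consider the convex function $g_j(y)=h_j(\xi+y)$ on $\xi^\bot$. We have $g_j(o)=h_j(\xi)$ and $\min g_j=\varrho_j(\xi)$, the minimum being attained when $\xi+y$ is an exterior normal at $\varrho_j(\xi)\xi$. Writing $u(y)=(\xi+y)/\|\xi+y\|$, and $\pi_\xi$ for the orthogonal projection onto $\xi^\bot$, almost every $y$ satisfies
\begin{equation}
\label{gradient}
Dg_j(y)=\frac{h_j(u(y))}{\sqrt{1+\|y\|^2}}\;y+\varepsilon_j\,\pi_\xi\nabla a_j(u(y)).
\end{equation}

\medskip
\noindent{\bf Step 1 } A majorant for $m_j/\varepsilon_j^2$

Let $y_0$ be a minimum point of $g_j$, and let $d=\|y_0\|$. For large $j$, independently of $\xi$, we have $h_j\geq\frac12$ and $d\leq1$. Suppose that $d>0$. If $\|y-\frac12y_0\|\leq\frac d4$, then
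$$
\|y\|,\;\|y-y_0\|\leq\frac{3d}4\mbox{ \ \ and \ \ }y\cdot(y-y_0)=\Big\|y-\frac{y_0}2\Big\|^2-\frac{d^2}4\leq-\frac{3d^2}{16}.
$$
On the other hand, convexity gives $Dg_j(y)\cdot(y-y_0)\geq0$. Comparing with (\ref{gradient}), we see that $\varepsilon_j\|\nabla a_j(u(y))\|\geq d/12$ for almost all such $y$.

The corresponding points $u(y)$ lie in the cap of radius $d$ centred at $\xi$, and fill a proportion of it that is bounded below in terms of $n$. Therefore
$$
d\leq\gamma_6\,\varepsilon_j\,M_j(\xi),
$$
where $M_j$ is the Hardy-Littlewood maximal function of $\|\nabla a_j\|$ on $S^{n-1}$. This also holds if $d=0$. If $h_j$ is differentiable at $\xi$, then
$$
m_j(\xi)=g_j(o)-g_j(y_0)\leq-Dg_j(o)\cdot y_0\leq\varepsilon_j\|\nabla a_j(\xi)\|\,d.
$$
We conclude that almost everywhere
\begin{equation}
\label{majorant}
0\leq m_j/\varepsilon_j^2\leq\gamma_6\,\|\nabla a_j\|\,M_j.
\end{equation}
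The maximal operator is sublinear and bounded on $L^2$, and $\nabla a_j$ converges in $L^2$. Hence the right hand side of (\ref{majorant}) converges in $L^1$.

\medskip
\noindent{\bf Step 2 } The pointwise limit of $m_j/\varepsilon_j^2$

Fix $R>0$. Choose $\xi$ according to $\sigma$, and then $z$ uniformly in $RB^n\cap\xi^\bot$. By rotation invariance, the point $u=u(\varepsilon_jz)$ has distribution $\sigma$. So for any continuous $W:S^{n-1}\to\R^n$, the expectation of $\|\nabla a_j(u)-\nabla a(\xi)\|$ is at most
$$
\|\nabla a_j-\nabla a\|_1+2\|\nabla a-W\|_1+\sup_{\|u'-\xi'\|\leq R\varepsilon_j}\|W(u')-W(\xi')\|.
$$
As $W$ is arbitrary, this expectation tends to zero. After passing to a subsequence, almost every $\xi$ has the property that $z\mapsto\nabla a_j(u(\varepsilon_jz))$ tends to the constant $\nabla a(\xi)$ in $L^1_{\rm loc}(\xi^\bot)$.

For such $\xi$, consider the convex functions
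$$
G_j(z)=\frac{g_j(\varepsilon_jz)-g_j(o)}{\varepsilon_j^2}
\mbox{ \ \ and \ \ }G(z)=\frac{\|z\|^2}2+\nabla a(\xi)\cdot z.
$$
By (\ref{gradient}), $DG_j\to DG$ in $L^1_{\rm loc}$. The Poincar\'e inequality gives convergence of $G_j$ to $G$ in $L^1_{\rm loc}$ up to additive constants, and convexity makes this convergence locally uniform. Since $G_j(o)=G(o)=0$, the constants may be dropped. As the $G_j$ are convex and $G$ is coercive, the minima converge as well. Thus
$$
m_j(\xi)/\varepsilon_j^2=-\min G_j\to-\min G=\frac12\,\|\nabla a(\xi)\|^2.
$$
Together with Step 1, the generalized dominated convergence theorem yields (\ref{gap}).
\theend

\section{Proof of Theorem~\ref{local}}

Let $K_j$ be convex bodies other than ellipsoids with $\delta_{\rm BM}(K_j)\to0$. We may assume that they are normalized. Then $K_j\to B^n$ by (\ref{SBM}) and (\ref{Fuglede}). Let $1+\varphi_j$ be the radial function of $K_j$, and let $\varepsilon_j=\|\varphi_j\|_H$. By (\ref{lip}), $\varphi_j$ and $\nabla\varphi_j$ tend to zero uniformly.

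Every subsequence has a further subsequence along which $\varphi_j/\varepsilon_j$ tends to some $\psi$ weakly in $H$ and strongly in $L^2$. It is enough to bound $\ln\Pe(K_j)/\ln\Su(K_j)$ along such a subsequence.

The conditions on the volume and the centroid read $\int(1+\varphi_j)^n\,d\sigma=1$ and $\int(1+\varphi_j)^{n+1}\xi\,d\sigma=o$. They imply
\begin{equation}
\label{constraints}
\int\varphi_j\,d\sigma=-\frac{n-1}2\,\|\varphi_j\|_2^2+o(\varepsilon_j^2)
\mbox{ \ \ and \ \ }\int\varphi_j\,\xi\,d\sigma=O(\varepsilon_j^2).
\end{equation}
In particular $\psi^{(0)}=\psi^{(1)}=0$. In (\ref{area}), we have
$$
\|A\|=1+(n-1)\varphi_j+\frac{(n-1)(n-2)}2\,\varphi_j^2+\frac12\|\nabla\varphi_j\|^2+o(\varphi_j^2+\|\nabla\varphi_j\|^2)
$$
uniformly. Integrating and using (\ref{constraints}) gives $\Su(K_j)=1+Q(\varphi_j)+o(\varepsilon_j^2)$. Since $2Q(\varphi_j)=\varepsilon_j^2-n\|\varphi_j\|_2^2$, it follows that
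\begin{equation}
\label{Sexp}
\ln\Su(K_j)=L\,\varepsilon_j^2+o(\varepsilon_j^2),\qquad L=\frac{1-n\|\psi\|_2^2}2.
\end{equation}
Weak convergence gives $\|\psi\|_H\leq1$, and hence $L\geq Q(\psi)$. In addition, $\|\nabla\psi\|_2^2\geq2n\|\psi\|_2^2$ by $\psi^{(0)}=\psi^{(1)}=0$. Therefore $\|\psi\|_2^2\leq\frac1{2n+1}$, and $L>\frac14$.

Next let $Z_j=(\kappa_{n-1}\Su(K_j))^{-1}\,\Pi K_j$. These bodies tend to $B^n$, and satisfy
\begin{equation}
\label{PSZ}
\Pe(K_j)=\Su(K_j)\,\big(V(Z_j)/\kappa_n\big)^{\frac1n}.
\end{equation}
The Cauchy formula says that $\int h_{Z_j}\,d\sigma=1$. So in the notation of Proposition~\ref{linear},
$$
h_{Z_j}=1+\varepsilon_ja_j\mbox{ \ \ with \ \ }a_j=\frac{w_j-w_j^{(0)}}{\Su(K_j)}.
$$
That proposition and $\psi^{(0)}=0$ show that $a_j\to T\psi$ in the norm of $H$. Applying Proposition~\ref{volume} in (\ref{PSZ}), and using (\ref{Sexp}), we obtain
\begin{equation}
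\label{ratio}
\lim_{j\to\infty}\frac{\ln\Pe(K_j)}{\ln\Su(K_j)}=1-\frac{Q(T\psi)}L.
\end{equation}

By (\ref{isotropic}) and (\ref{cosine}), $h_{\Pi K_j}$ has no component of degree $2$. The same then holds for $T\psi$, so $T\psi$ only has components of degree at least $4$. We deduce from (\ref{Qdef}) and (\ref{tau}) that
$$
Q(T\psi)\leq\frac9{(n+1)^2}\,Q(\psi)\leq\frac9{(n+1)^2}\,L.
$$
Hence the limit in (\ref{ratio}) is at least $1-9/(n+1)^2$.

To see that this value is attained, consider the spherical harmonic
$$
\chi(\xi)=\xi_1^4+\ldots+\xi_n^4-\frac3{n+2}
$$
of degree $4$. For small $t>0$, let $K_t$ be the convex body of volume $\kappa_n$ whose radial function is a multiple of $1+t\chi$. It has the symmetries of the cube, so it satisfies (\ref{isotropic}) and is normalized. As $t\to0$, we have $\psi=\chi/\|\chi\|_H$. Thus $L=Q(\psi)$ and $T\psi=\frac3{n+1}\,\psi$, and the limit in (\ref{ratio}) equals $1-9/(n+1)^2$.
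\theend

\section{Proofs of Theorem~\ref{main} and its corollaries}

\noindent{\it Proof of Theorem~\ref{main}: } For a normalized $K$, the mean value of $h_{\Pi K}$ is $\kappa_{n-1}\Su(K)$. So the upper bound is the Urysohn inequality for $\Pi K$.

Since $1-9/(n+1)^2>\frac14$, Theorem~\ref{local} provides $\delta_0>0$ such that $\Pe(K)\geq\Su(K)^{1/4}$ whenever $\delta_{\rm BM}(K)<\delta_0$. By John's theorem, each of the remaining bodies has an affine image in the family
$$
\{K:\;B^n\subset K\subset nB^n\mbox{ \ and \ }\delta_{\rm BM}(K)\geq\delta_0\}.
$$
This family is compact and contains no ellipsoid, and $\Pe$ is continuous. By Theorem~\ref{Petty}, there exists $p_0>1$ with $\Pe\geq p_0$ on the family, while $\Su\leq n^{n-1}$ by (\ref{SBM}). We may take $\theta=\min\{\frac14,\frac{\ln p_0}{(n-1)\ln n}\}$.
\theend

\noindent{\it Proof of Corollary~\ref{stab}: } As $\Su(K)$ is bounded, Theorem~\ref{main} gives
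$$
\gamma_7(\Su(K)-1)\leq\Pe(K)-1\leq\Su(K)-1.
$$
The estimate for $\delta_{\rm vol}$ now follows from (\ref{FMP}). For $\delta_{\rm BM}$, let $K$ be normalized. If $\Su(K)-1$ is small, then $d=\|\varrho-1\|_\infty\leq\frac12$ and $\delta_{\rm BM}(K)\leq\ln\frac{1+d}{1-d}\leq3d$, so (\ref{Fuglede}) applies. Otherwise we use $\delta_{\rm BM}(K)\leq\ln n$.

For optimality, let $K$ have radial function $1+g$, where $g$ is even and has sufficiently small $C^2$ norm. Then $K$ is convex and $o$-symmetric, and (\ref{area}) yields
\begin{equation}
\label{exupper}
\Pe(K)-1\leq\Su(K)-1=O(\|g\|_H^2).
\end{equation}
Let $\delta=\delta_{\rm BM}(K)$. There is an $o$-symmetric ellipsoid $E$ with $E\subset K\subset e^\delta E$. Its radial function is $q^{-1/2}$ for a quadratic form $q$, and $q=(1+g)^{-2}+O(\delta)$ on $S^{n-1}$. All norms on the space of quadratic forms are equivalent, so $\|q-1\|_\infty=O(\|q-1\|_2)=O(\delta+\|g\|_2)$. Therefore
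\begin{equation}
\label{exlower}
\|g\|_\infty=O(\delta_{\rm BM}(K)+\|g\|_2).
\end{equation}

Write $s=1-\xi_1^2$, and let $t>0$ be small. If $n\geq4$, take $g=t\,\beta(s/t)$, where $\beta$ is a fixed smooth function on $[0,\infty)$ of small $C^2$ norm that vanishes on $[1,\infty)$ and has $\beta(0)>0$. If $n=3$, take
$$
g=t\,\frac{\ln(t+s)}{\ln t},
$$
whose $C^2$ norm is $O(1/|\ln t|)$. In both cases $\|g\|_\infty$ is of order $t$, while $\|g\|_2=o(t)$ and $\|g\|_H^2=O(\omega(t))$. By (\ref{exupper}) and (\ref{exlower}), $\delta_{\rm BM}(K)$ is of order $t$ and $\Pe(K)-1=O(\omega(t))$.

Finally, the bodies $K_t$ from the proof of Theorem~\ref{local} satisfy $\Pe(K_t)-1=O(t^2)$ and $\delta_{\rm vol}(K_t)=O(t)$. An ellipsoid $E$ with $V(K_t\Delta E)=O(t)$ tends to $B^n$ as $t\to0$. Its radial function is then $1+q+O(\|q\|_2^2)$, where $q$ is a small sum of harmonics of degree at most $2$. Since $\chi$ has degree $4$, equivalence of norms gives $\|t\chi-q\|_1\geq\gamma_8(t+\|q\|_2)$. Thus $\delta_{\rm vol}(K_t)\geq\gamma_9t$ for small $t$.
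\theend

\noindent{\it Proof of Corollary~\ref{BV}: } We use the convex body associated with $f$ by E. Lutwak, D. Yang, G. Zhang \cite{LYZ06} and T. Wang \cite{Wan12}. Let $\mu$ be the even part of the image of $|Df|$ under $\nu_f$. No directional derivative of $f$ vanishes identically, so $\mu$ is not concentrated on a great subsphere. By Minkowski's existence theorem, $\mu=S_K$ for an $o$-symmetric convex body $K$.

We have $\Pi f=\Pi K$, and $|D(f\circ\Phi)|(\R^n)=S(\Phi^{-1}K)$ for $\Phi\in{\rm SL}(n)$. The anisotropic Sobolev inequality gives
$$
nV(K)=\int_{\R^n}h_K(\nu_f)\,d|Df|\geq nV(K)^{\frac1n}\|f\|_{\frac n{n-1}}.
$$
Hence $t=V(K)^{\frac{n-1}n}/\|f\|_{\frac n{n-1}}\geq1$, and we have $\Pe(f)=t\,\Pe(K)$ and $\Su(f)=t\,\Su(K)$. As $t\geq t^\theta$, the first assertion follows from Theorem~\ref{main}. The second then follows from (\ref{FMP}) and $\delta_{\rm vol}(M)\leq2$.
\theend

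\end{document}
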